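\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Uniform finite index theorems]{Uniform finite index theorems for iterated Galois groups of preperiodic points for unicritical polynomials}
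\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(x)=x^d+c$ be defined over a number field $K$ and not post-critically finite, and let $\beta\in K$ be strictly preperiodic. Han and Tucker showed that the iterated Galois group of $\beta$ has finite index in the generic group when $d$ is a prime power and $c$ is integral.

We treat every $d\ge 2$ and non-integral $c$. From the $abc$ inequality in bounded degree, for which a machine-checked proof has recently been reported, we deduce that the index is bounded in terms of $d$ and $K$, apart from finitely many pairs $(c,\beta)$. For $d=2$, the bound and the exceptional set depend only on $[K:\Q]$. Without $abc$, we prove that the index is finite for all but finitely many pairs of bounded degree for which the denominator of $c$ has a bounded number of prime factors.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{intro}

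Let $K$ be a number field, let $f(x)=x^d+c\in K[x]$ with $d\ge2$, and let $\beta\in K$. Write $K_n=K(f^{-n}(\beta))$ and $G_\infty(\beta)=\varprojlim\Gal(K_n/K)$. The same construction with a transcendental base point gives a group ${\bf G}_\infty$.

We call $(c,\beta)$ {\bf admissible} if $0$ is not preperiodic for $f$ and $\beta$ is preperiodic but not periodic. The {\bf degree} of the pair is $[\Q(c,\beta):\Q]$, and its {\bf period} is the length of the cycle in the forward orbit of $\beta$. For example, $(t-t^d,\zeta t)$ is admissible of period $1$ if $\zeta^d=1$, $\zeta\neq1$, and $t$ has large height. For an admissible pair, $G_\infty(\beta)$ is a subgroup of ${\bf G}_\infty$, and we put
\[ I_K(c,\beta)=[{\bf G}_\infty:G_\infty(\beta)]. \]

Han and Tucker \cite{HT} proved that $I_K(c,\beta)$ is finite if $d$ is a power of a prime $p$ and $c$ is integral at some prime over $p$. These two hypotheses allow them to quote the eventual stability theorem of Jones and Levy \cite{JL}. Their argument gives no bound for the index. By analogy with Serre's uniformity question for elliptic curves, one may ask for much more.

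\begin{question}\label{q}
Is $I_K(c,\beta)$ bounded in terms of $d$ and $[K:\Q]$ for all admissible pairs?
\end{question}

Dependence on $[K:\Q]$ is unavoidable, since $K$ may be replaced by $K_n$. Over function fields there is a finite index theorem in prime power degree \cite{BDGHT}, and some quadratic families over $\Q$ with preperiodic base point have index one \cite{HJLMS}. Gratton, Nguyen and Tucker \cite{GNT} showed how to pass from $abc$ to finite index when the iterates are known to be irreducible. Hindes \cite{Hin} derived from Vojta's conjecture that surjectivity in one-parameter quadratic families is decided at a bounded level.

Our uniform results use the following inequality. Let $h$ be the absolute logarithmic height. For a number field $E$ and $u\in E\setminus\{0,1\}$, put
\[ \Delta(E)=\frac{\log|\mathrm{disc}\,E|}{[E:\Q]},\qquad
\rad_E(u)=\frac1{[E:\Q]}\sum_{\fp}\log \mathrm N\fp, \]
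where $\fp$ runs over the primes at which $u$ or $1-u$ is not a unit.

\medskip
\noindent{\bf (ABC)} \emph{For all $b\ge1$ and $\eta>0$ there is a constant $C$ such that
\[ h(u)\le(1+\eta)\bigl(\rad_E(u)+\Delta(E)\bigr)+C \]
whenever $[E:\Q]\le b$ and $u\in E\setminus\{0,1\}$.}
\medskip

This is the $abc$ conjecture in bounded degree. A machine-checked proof of the $abc$ inequality was released in 2026 by Alp\"oge, Anonymous and Claude \cite{AAC} (see \cite[\S1.3]{Wu}), and Chudnovsky \cite[\S1.2]{Chu} records that the form (ABC) follows directly from a formally verified statement. We have not examined these proofs. We therefore name (ABC) as an assumption in every statement that depends on it.

\begin{thm}\label{uniform}
Assume {\rm(ABC)}, and fix $d\ge2$ and $D\ge1$. Let $K$ range over number fields of degree at most $D$, and $(c,\beta)$ over admissible pairs in $K^2$, subject to any one of the following conditions:
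\begin{enumerate}[(a)]
\item $K$ is a fixed field;
\item $d=2$;
\item the period is at most a fixed integer $N$.
\end{enumerate}
Then there are a constant $B$ and a finite set $\cE$ of pairs such that
\[ I_K(c,\beta)\le B\qquad\text{whenever }(c,\beta)\notin\cE. \]
Moreover, $\cE$ contains no eventually stable pair.
\end{thm}

There is no condition here on the denominator of $c$ or on the factorization of $d$. In the setting of \cite{HT}, the exceptional set disappears.

\begin{cor}\label{HTcor}
Assume {\rm(ABC)}. Let $d$ be a power of a prime $p$, and let $(c,\beta)\in K^2$ be admissible, with $c$ integral at some prime over $p$. Then $I_K(c,\beta)$ is bounded in terms of $d$ and $[K:\Q]$.
\end{cor}

Our second theorem does not use (ABC). By the denominator of $c$ we mean the least positive integer $m$ for which $mc$ is integral.

\begin{thm}\label{uncond}
Let $d\ge2$ be any integer.
\begin{enumerate}[(a)]
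\item An admissible pair has finite index if and only if it is eventually stable.
\item Fix $D$ and $s$, and consider the admissible pairs of degree at most $D$ for which the denominator of $c$ has at most $s$ distinct prime factors. For all but finitely many of them, $I_K(c,\beta)$ is finite for every number field $K\supseteq\Q(c,\beta)$, and each $f^n(x)-\beta$ has at most $Dd^{36D}$ irreducible factors over $\Q(c,\beta)$.
\end{enumerate}
\end{thm}

Part (a) is indicated without proof in \cite{HT}; the new assertion is (b).

Even granting (ABC), we fall short of Question~\ref{q} in two ways. First, we cannot show that $\cE$ is always empty. That would be a case of the Jones--Levy conjecture; the counterexample to that conjecture in \cite{TZ} is conjugate to a power map. Second, for $d\ge3$ and varying $K$, our bound depends on the period (see Remark~\ref{twist}).

The main difficulty is to prove eventual stability without a prime at which $f$ is well behaved. We show that a sufficiently long run of irreducible steps in the preimage tree can never be followed by a reducible one. We then obtain the first run by specialization from a dynatomic curve. This use of gonality follows the strategy of Cadoret and Tamagawa \cite{CT}.

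Section~\ref{prelim} collects notation and standard facts. Section~\ref{prim} produces primitive prime divisors uniformly, and Section~\ref{galois} shows that irreducibility propagates. Section~\ref{curves} treats dynatomic curves, and Section~\ref{period} bounds the period. The theorems are proved in Section~\ref{main}.

\section{Preliminaries}\label{prelim}

We write $c_n=f^n(0)$, and $\mu_d$ for the group of $d$th roots of unity.

\subsection{Wreath products}
Let $F\supseteq\mu_d$ be a field of characteristic $0$, and let $(c,\beta)\in F^2$ be admissible. The elements of $f^{-m}(\beta)$ are called {\bf vertices of level $m$}. Distinct levels are disjoint. No vertex equals $c$, so each vertex has $d$ preimages. The field $F_{m+1}$ is obtained from $F_m$ by adjoining the $d$th roots of $x-c$ for all $x$ of level $m$.

Let $W\cong[C_d]^\infty$ be the group of automorphisms of this tree that commute with multiplication by $\mu_d$ on the vertices of positive level. The Galois group lies in $W$, and we write $I_F(c,\beta)$ for its index. For a number field $K$ we have $\mu_d\subset K_1$, and $W$ has index $[K(\mu_d):K]$ in ${\bf G}_\infty$. Hence $I_K(c,\beta)=I_{K(\mu_d)}(c,\beta)$.

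\begin{lem}\label{index}
With this notation, the following hold.
\begin{enumerate}[(i)]
\item If $\Gal(F_{m+1}/F_m)\cong C_d^{d^m}$ for all $m\ge n$, then $I_F(c,\beta)\le\#[C_d]^n$.
\item Extending $F$ by degree $r$ multiplies the index by at most $r$.
\item If $\beta'=f^i(\beta)$ is not periodic, then $I_F(c,\beta)\le I_F(c,\beta')$.
\end{enumerate}
\end{lem}

\begin{proof}
The index is the limit of the indices at finite levels, and in (i) these are constant from level $n$ on. Part (ii) is clear. In (iii), the Galois group of $\beta'$ fixes the vertex $\beta$. The stabilizer of this vertex in the wreath product for $\beta'$ restricts onto the wreath product for $\beta$, and a surjection does not increase indices.
\end{proof}

\subsection{Split vertices and eventual stability}
A pair is {\bf eventually stable} if the number of irreducible factors of $f^n(x)-\beta$ over $F$ is bounded. This property is unchanged by finite extensions of $F$.

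\begin{defn}
A vertex $x$ is {\bf split over $F$} if $f(X)-x$ is reducible over $F(x)$. By Kummer theory, this means that $x-c$ is a $p$th power in $F(x)$ for some prime $p\mid d$.
\end{defn}

The number of Galois orbits increases from level $m$ to level $m+1$ exactly when some vertex of level $m$ is split. So a pair is eventually stable if and only if it has finitely many split vertices. If no vertex of level $j,\dots,m-1$ is split and $\alpha$ has level $j$, then the elements of $f^{-(m-j)}(\alpha)$ are conjugate over $F(\alpha)$.

\subsection{Heights}
For a place $v$ of a number field $L$, let $|\cdot|_v$ extend the usual absolute value of $\Q_v$, and let $n_v=[L_v:\Q_v]/[L:\Q]$. Put $H=h(c)+1$. A preperiodic point $x$ satisfies
\begin{equation}\label{bounded}
|x|_v\le\epsilon_v\max(1,|c|_v)^{1/d},
\end{equation}
where $\epsilon_v=2$ for archimedean $v$ and $\epsilon_v=1$ otherwise, because larger points escape to infinity. In particular $h(x)\le H$.

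\begin{lem}\label{growth}
Given $d$, $D$ and $A$, there is an $n_1$ with the following property. If $c$ has degree at most $D$ and $0$ is not preperiodic, then $h(c_n)>AH$ for all $n\ge n_1$.
\end{lem}

\begin{proof}
If $v$ is finite and $|c|_v>1$, then $|c_n|_v=|c|_v^{d^{n-1}}$. If $v$ is archimedean and $|c|_v\ge4$, induction gives $|c_{n+1}|_v\ge|c_n|_v^d/2\ge|c|_v$, so $|c_n|_v\ge(|c|_v/2)^{d^{n-1}}$. Therefore
\begin{equation}\label{escape}
h(c_n)\ge d^{n-1}(h(c)-\log4).
\end{equation}
This settles the case $h(c)\ge3$. By Northcott's theorem only finitely many $c$ remain, and $h(c_n)\to\infty$ for each of them.
\end{proof}

We use three standard facts about number fields $E$ of bounded degree. First, $\Delta(E)\le\sum\log\ell+O(1)$, summed over the ramified primes $\ell$. Second, the rational primes below the zeros and poles of an element of height $O(H)$ satisfy $\sum\log\ell\ll H$. Third, the ramified primes satisfy the same bound if $E$ is generated by boundedly many elements of height $O(H)$.

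\section{Primitive prime divisors}\label{prim}

Call a valuation $v$ of $\overline F$, or its restriction to an extension of $F$, {\bf good} if $v(d)=0$, $v(c)\ge0$, and the reduction of $\beta$ is not periodic.

\begin{lem}\label{good}
Let $v$ be good. Then $v(x-c)>0$ for at most one vertex $x$. If such a vertex exists and has level $m$, then $F_m/F$ is unramified at $v$, and
\[ v(x-c)=v\bigl(c_{n+1}-f^n(x)\bigr)\qquad(0\le n\le m). \]
\end{lem}

\begin{proof}
All vertices are integral. Vertices of different levels are incongruent, since otherwise $\beta$ would be periodic modulo $v$. Suppose that $x\ne x'$ have the same level and are both congruent to $c$. Take the largest $i$ with $f^i(x)\neq f^i(x')$. These two numbers are congruent and their ratio lies in $\mu_d\setminus\{1\}$, so they reduce to $0$. Then $f^{i+1}(x)\equiv c\equiv x$, which is impossible.

It follows that each step $F_{i+1}/F_i$ with $i<m$ adjoins $d$th roots of units, and so is unramified. The last assertion follows from $c_{n+1}-\alpha=\prod_{f^n(x')=\alpha}(c-x')$.
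\end{proof}

For the rest of this section and in the next, $(c,\beta)$ is admissible of degree at most $D$, we take $K=\Q(c,\beta,\mu_d)$, and $j\ge0$ is an integer.

\begin{prop}\label{divisor}
There is an $n_0\geq1$ with the following property. For every vertex $\alpha$ of level $j$, every prime $p\mid d$ and every $n\ge n_0$, some good prime $\fp$ of $K(\alpha)$ satisfies $p\nmid v_\fp(c_n-\alpha)$. Under {\rm(ABC)}, one can choose $n_0$ depending only on $d$, $D$ and $j$.
\end{prop}

\begin{proof}
We use Siegel's reduction to the unit equation. Implied constants depend only on $d$, $D$ and $j$.

Let $N$ be the period. If $\beta$ is periodic modulo a prime, then it lies on the reduced cycle, so that prime divides $f^N(\beta)-\beta$. This number is nonzero and has height $O(H)$ regardless of $N$. Put $L=K(f^{-2}(\alpha))$. Let $T$ consist of the rational primes that ramify in $L$, or lie below a prime that is not good, or lie below a prime dividing a difference of two distinct elements of $f^{-2}(\alpha)$. Then $\sum_{\ell\in T}\log\ell\ll H$.

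Suppose that the conclusion fails for some $n\geq3$ and $p$, and put $x=c_{n-2}$. In the product $c_n-\alpha=\prod_{f^2(\gamma)=\alpha}(x-\gamma)$, the factors are pairwise coprime outside $T$. Hence all their valuations outside $T$ are divisible by $p$. Choose three distinct $\gamma_1,\gamma_2,\gamma_3$, and let $z_i^p=x-\gamma_i$. The field $E=L(z_1,z_2,z_3)$ has bounded degree and is unramified outside $T$.

For $i\neq k$ we have $\prod_{\omega\in\mu_p}(z_i-\omega z_k)=\gamma_k-\gamma_i$, so every factor is a unit outside $T$. Fix $\omega\in\mu_p\setminus\{1\}$ and set
\[ u=\frac{z_1-z_2}{z_1-z_3},\qquad u'=\frac{\omega z_1-z_2}{\omega z_1-z_3}. \]
Then $u$, $1-u$, $u'$ and $1-u'$ are units outside $T$. Eliminating $z_2$ gives
\[ (u-u')z_3=\bigl((1-u')\omega-(1-u)\bigr)z_1. \]
Since $z_1\ne0$ and $u\neq1$, we have $u\ne u'$. Thus $z_3/z_1$ is a rational function of $u$ and $u'$. Its $p$th power is $(x-\gamma_3)/(x-\gamma_1)$, and so
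\[ h(c_{n-2})\ll h(u)+h(u')+H. \]

For a fixed pair, Hermite's theorem leaves finitely many fields $E$. The unit equation has finitely many solutions in each, so $n$ is bounded. Under (ABC) we have $h(u),h(u')\ll H$, and Lemma~\ref{growth} bounds $n$ uniformly.
\end{proof}

\section{Ramification and Galois theory}\label{galois}

The first proposition is a variant of the ramification arguments in \cite{BT,HT}. It needs irreducibility only on a finite range of levels.

\begin{prop}\label{maximal}
Let $n_0$ be as in Proposition~\ref{divisor}. If no vertex of level $j,\dots,j+n_0-1$ is split over $K$, then $I_K(c,\beta)\le\#[C_d]^{j+n_0}$.
\end{prop}

\begin{proof}
Let $m\ge j+n_0$, and suppose inductively that no vertex of level $j,\dots,m-1$ is split. Let $x$ have level $m$, put $\alpha=f^{m-j}(x)$, and let $p\mid d$ be prime. Take $\fp$ from Proposition~\ref{divisor} with $n=m-j+1$, and take a prime $\fP$ of $K_m$ over it. Some element of $f^{-(m-j)}(\alpha)$ is congruent to $c$ modulo $\fP$. After conjugating $\fP$ over $K(\alpha)$, we may assume that it is $x$.

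By Lemma~\ref{good}, $v_\fP(x-c)=v_\fp(c_n-\alpha)$ is prime to $p$, while $v_\fP(x'-c)=0$ for all other vertices $x'$ of level $m$. Hence the $d^m$ numbers $x-c$ are independent in $K_m^*/K_m^{*p}$ for every $p\mid d$. Kummer theory gives $\Gal(K_{m+1}/K_m)\cong C_d^{d^m}$, and no vertex of level $m$ is split. We conclude by induction and Lemma~\ref{index}(i).
\end{proof}

When $c$ has few poles, irreducibility propagates uniformly without (ABC). The proof is a multiplicative form of Runge's method (compare \cite{Bom}).

\begin{prop}\label{runge}
There is an $n_2$, depending only on $d$, $D$, $j$ and $s$, with the following property. Suppose that the denominator of $c$ has at most $s$ distinct prime factors and that no vertex of level $j,\dots,j+n_2-1$ is split over $K$. Then no vertex of level at least $j$ is split over $K$.
\end{prop}

\begin{proof}
Let $y$ be a split vertex of level $j+n$, with $n\ge0$ minimal. We must bound $n$. Implied constants depend only on $d$, $D$, $j$ and $s$.

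Put $\alpha=f^n(y)$ and $F=K(\alpha)$. Let $S$ consist of the archimedean places of $F$ and the poles of $c$, and put $t=\#S+1\ll1$. We may assume that $n>t$. Let $V=f^{-t}(\alpha)$ and $x=c_{n-t+1}$.

For some prime $p\mid d$, the number $y-c$ is a $p$th power in $F(y)$. If $\gamma=f^{n-t}(y)$, its norm to $F(\gamma)$ is $(-1)^{d^{n-t}}(x-\gamma)$. So $x-\gamma$ is a $p$th power in $F(\gamma)$. As $V$ is a single Galois orbit, we obtain numbers $z_\gamma$ for all $\gamma\in V$ with
\[ z_\gamma^p=x-\gamma,\qquad \sigma z_\gamma=z_{\sigma\gamma}\quad(\sigma\in\Gal(\Qbar/F)). \]
For $1\le i\le t$, let $O_i$ be the set of ordered pairs in $V$ whose orbits first coincide after $i$ steps. Then
\[ U_i=\prod_{(\gamma,\gamma')\in O_i}(z_\gamma-z_{\gamma'})\in F^*. \]

Extend each place $v$ of $F$ to $\Qbar$. Put $\xi_v=\log^+|x|_v$ and
\[ \rho_v=\log^+|c|_v+\bigl|\log|p|_v\bigr|+\sum_{\gamma\ne\gamma'}\bigl|\log|\gamma-\gamma'|_v\bigr|. \]
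Then $\sum n_v\rho_v\ll H$, and $\xi_v=0$ for $v\notin S$. We claim that
\begin{equation}\label{local}
\log|z_\gamma-z_{\gamma'}|_v=b\,\xi_v+O(\rho_v)\quad\text{for some } b\in\{1/p,\ 1/p-1\}.
\end{equation}
Indeed, the $p$ numbers $\log|z_\gamma-\omega z_{\gamma'}|_v$ with $\omega\in\mu_p$ are at most $\xi_v/p+O(\rho_v)$, and their sum is $O(\rho_v)$. This proves the claim when $\xi_v\ll\rho_v$. Otherwise $\log|z_{\gamma'}|_v=\xi_v/p+O(\rho_v)$. The triangle inequality then shows that all but the smallest of the $p$ numbers equal $\xi_v/p+O(\rho_v)$, and the sum determines the smallest.

By \eqref{local}, $\log|U_i|_v=b_{i,v}\xi_v+O(\rho_v)$, where the $pb_{i,v}$ are bounded integers. Since $t>\#S$, there is a bounded nonzero vector $(e_i)\in\Z^t$ with $\sum_ie_ib_{i,v}=0$ for all $v\in S$. Thus $U=\prod U_i^{e_i}$ has height $O(H)$.

Now let $X$ be an indeterminate and $Z_\gamma^p=X-\gamma$. The $Z_\gamma$ generate an extension of $\Qbar(X)$ with Galois group $\mu_p^V$. Define $\mathcal U$ by the same product as $U$, with $Z_\gamma$ in place of $z_\gamma$. For every $(\omega_\gamma)\in\mu_p^V$ there is a branch at infinity on which $Z_\gamma\sim\omega_\gamma X^{1/p}$. Along it, $\mathcal U$ grows like $X$ to the power
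\[ \sum_ie_i\bigl(\#O_i/p-\#\{(\gamma,\gamma')\in O_i:\omega_\gamma=\omega_{\gamma'}\}\bigr). \]
Choose $i$ with $e_i\ne0$, a pair $(\gamma,\gamma')\in O_i$, and $\omega\in\mu_p\setminus\{1\}$. Consider the four vectors equal to $\omega$ on a subset of $\{\gamma,\gamma'\}$ and to $1$ elsewhere. The alternating sum of their exponents is $-4e_i\ne0$. Hence $\mathcal U$ is not constant.

We have $(Z_\gamma-Z_{\gamma'})^{-1}=(\gamma'-\gamma)^{-1}\prod_{\omega\ne1}(Z_\gamma-\omega Z_{\gamma'})$. So the norm of $\mathcal U-U$ to $\Qbar(X)$ is a nonzero polynomial of bounded degree, whose coefficients have height $O(H)$. It vanishes at $X=x$. Therefore $h(c_{n-t+1})\ll H$, and Lemma~\ref{growth} bounds $n$.
\end{proof}

\section{Dynatomic curves}\label{curves}

Fix $N\ge1$ and $\zeta\in\mu_d\setminus\{1\}$. Let $Y$ be the smooth projective model of an irreducible component over $\Qbar$ of the curve $f^N(a)=a$ in the $(c,a)$-plane. Put $k=\Qbar(Y)$ and $\beta=\zeta a$. The function $c$ is not constant, so $0$ is not preperiodic and $a\neq0$. Since $f$ is injective on periodic points and $f(\beta)=f(a)$, the pair $(c,\beta)\in k^2$ is admissible. For the same reason, a place is good if it is neither a pole of $c$ nor a zero of $a$.

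The following transversality statement is known. We prove it by the method of Gleason and Epstein \cite{Eps}.

\begin{lem}\label{simple}
For every $m\ge1$, all zeros of $c_m-\beta$ on $Y$ are simple.
\end{lem}

\begin{proof}
A pole of $c$ is a pole of $c_m-\beta$. At a zero we have $c_{m+1+N}=c_{m+1}$, so the values of $c$ and $a$ are algebraic integers. The multiplier $\lambda=(f^N)'(a)$ is divisible by $d$. Hence $\lambda\neq1$, and $c$ is a local coordinate. We denote $d/dc$ by a dot.

Let $p$ be an odd prime factor of $d$ if there is one, and let $p=2$ otherwise. Fix a valuation $v$ of $\Qbar$ over $p$. Put $\tilde a=f^{N-1}(a)$. Since $1-\lambda$ is a $v$-unit, the derivatives of all points of the cycle are $v$-integral. Differentiating $a=\tilde a^d+c$ and $c_m=c_{m-1}^d+c$ gives
\[ \dot c_m-\dot\beta=1-\zeta+d\theta,\qquad \theta=c_{m-1}^{d-1}\dot c_{m-1}-\zeta\tilde a^{d-1}\dot{\tilde a}. \]
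If $d>2$, then $v(1-\zeta)\le v(p)/(p-1)<v(d)$, so this is nonzero.

If $d=2$, it equals $2(1+\theta)$. Here $\dot{\tilde a}\equiv1$, and either $\dot c_{m-1}\equiv1$ or $c_{m-1}=0$. Thus $\theta\equiv c_{m-1}+\tilde a$. The equation $c_m=-a$ reads $c_{m-1}^2+\tilde a^2=-2c$, whence $\theta\equiv0$.
\end{proof}

The next proof uses the Castelnuovo--Severi inequality, as in the gonality bounds of Doyle and Poonen \cite{DP}.

\begin{lem}\label{gonality}
Let $L/k$ be a finite extension whose curve has gonality at most $\gamma$. Then every vertex split over $L$ has level less than $18\gamma$.
\end{lem}

\begin{proof}
Choose a nonconstant $\phi\in L$ of degree at most $\gamma$. Put $L'=k(\phi)$ and $e=[L':k]$, so that $[L:L']\le\gamma$. The Castelnuovo--Severi inequality \cite[Theorem~3.11.3]{Sti} bounds the genus of $L'$ by $e\,g(Y)+(e-1)(\gamma-1)$. By the Riemann--Hurwitz formula, the ramification indices $e_w$ of $L'/k$ satisfy $\sum(e_w-1)\le2e\gamma$. Hence
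\begin{equation}\label{ramweight}
\sum_{e_w>1}e_w/e\le4\gamma.
\end{equation}

Call a vertex $x$ \emph{plain} if $x-c$ vanishes at a good valuation at which $L'/k$ is unramified. We claim that at most $8\gamma$ vertices are not plain. Let $M/L'$ be a finite extension containing any given finite set of vertices. Give a place $\fP$ of $M$ the weight $e(\fP/k)/[M:k]$. The places over a place $w$ of $L'$ then have total weight $e_w/e$.

Let $x\in M$ have level $m$. By the analogue of \eqref{bounded}, the function $x-c$ has the same polar divisor as $c$, and $a$ has at most $(\deg c)/d$ zeros on $Y$. So $x-c$ has $[M:k]\deg c$ zeros with multiplicity. At each zero, Lemma~\ref{simple} gives
\[ \ord_\fP(x-c)\le\ord_\fP(c_{m+1}-\beta)=e(\fP/k). \]
Thus the zeros have total weight at least $\deg c$, and the good ones have weight at least $(1-1/d)\deg c\ge1/2$. By Lemma~\ref{good}, distinct vertices have disjoint sets of good zeros. The claim now follows from \eqref{ramweight}.

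Next let $x_1,\dots,x_r$ be distinct plain vertices that are split over $L$, in order of nondecreasing level. Choose primes $p_i\mid d$ and $z_i\in L(x_i)$ with $z_i^{p_i}=x_i-c$. Put
\[ E_i=L'(x_1,z_1,\dots,x_{i-1},z_{i-1},x_i). \]
Consider a valuation which shows that $x_i$ is plain. By Lemmas~\ref{good} and~\ref{simple}, $E_i/k$ is unramified there and $x_i-c$ is a uniformizer. So $z_i\notin E_i$, although $z_i\in LE_i$. Adjoining $z_i$ therefore divides $[LE_i:E_i]$ by at least $2$. It follows that $2^r\le[L:L']\le\gamma$.

Altogether, at most $9\gamma$ vertices are split over $L$. If $x$ is one of them, so are its conjugates, and $[L(x):L]\le9\gamma$. If $x$ has level $m$, then at least $m-9\gamma$ of the vertices $f(x),\dots,f^m(x)$ are not split. Hence $2^{m-9\gamma}\le9\gamma$, and $m<18\gamma$.
\end{proof}

\begin{prop}\label{special}
Fix $d$, $D$, $N$ and $n$. Consider the admissible pairs $(c,\beta)\in\Qbar^2$ of degree at most $D$ and period at most $N$ for which $f(\beta)$ is periodic. For all but finitely many of them, no vertex of level $m$ with $36D\le m<n$ is split over $\Q(c,\beta,\mu_d)$.
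\end{prop}

\begin{proof}
Such a $\beta$ equals $\zeta a$, where $a\in\Q(c,\beta)$ is periodic and $\zeta\in\mu_d\setminus\{1\}$. We may therefore fix $\zeta$ and a curve $Y$ as above. Let $Y_n\to Y$ be the Galois cover with function field $k_n$, and let $\Gamma$ be its group. Choose a number field $F\supseteq\mu_d$ over which the cover, the elements of $\Gamma$, and the functions $c$, $a$ and all vertices of level at most $n$ are defined.

Discard finitely many points $P\in Y(\Qbar)$, so that the cover is unramified over $P$, the vertices specialize to distinct finite values, and $F(P)=F(c(P),a(P))$. The group $\Gal(\Qbar/F(P))$ then acts on the first $n$ levels through a decomposition group $\Gamma_P\subseteq\Gamma$, and $P$ lifts to an $F(P)$-point of $Y_n/\Gamma_P$.

Suppose that a subgroup $\Gamma'$ occurs as $\Gamma_P$ for infinitely many $P$ with $[F(P):F]\le D$. Frey \cite{Frey}, using a theorem of Faltings, showed that a curve with infinitely many points of degree at most $D$ over a number field has geometric gonality at most $2D$. Lemma~\ref{gonality} thus applies to the fixed field of $\Gamma'$, with $\gamma=2D$. Whether a vertex of level less than $n$ is split depends only on the action of $\Gamma'$. So at these $P$, no vertex in the stated range is split over $F(P)$, and hence none is split over the subfield $\Q(c,\beta,\mu_d)$. Each of the finitely many other subgroups occurs finitely often.
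\end{proof}

\section{Bounding the period}\label{period}

\begin{prop}\label{periodbound}
Assume {\rm(ABC)}. The period of a periodic point $a$ of $x^d+c$ is bounded in each of the following cases:
\begin{enumerate}[(a)]
\item $d\ge2$ is fixed, and $c$ and $a$ range over a fixed number field;
\item $d=2$, and $[\Q(c,a):\Q]$ is bounded.
\end{enumerate}
\end{prop}

Looper \cite{Loo} proved (a) from $abc$ for $d\ge5$, and from a higher-dimensional $abc$ conjecture for $d\le4$. We follow her strategy, which rests on the fact that differences of preperiodic points are nearly units away from the poles of $c$. We add a choice of cross-ratios suited to small $d$, and a bound for the discriminant.

Suppose that the proposition fails along a sequence of pairs $(c,a)$. Let $P$ be the cycle of $a$, so that $N=\#P\to\infty$. By Northcott's theorem, $h=h(c)\to\infty$. By \eqref{escape}, we may assume that $0$ is not preperiodic. Let $L$ be the fixed number field in case (a), and the Galois closure of $\Q(c,a)$ over $\Q$ in case (b). All asymptotic notation in this section refers to the sequence.

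\subsection{Itineraries}
Call a place $v$ of $L$ {\bf large} if $v\nmid d\infty$ and $|c|_v>1$, or if $v\mid d\infty$ and $\log|c|_v>\sqrt h$. Extend each such place to $\Qbar$. Let $\kappa^d=-c$, and put
\[ \lambda_v=\log|\kappa|_v,\qquad\Lambda=\sum_{v\text{ large}}n_v\lambda_v=h/d+o(h). \]
We choose a large place at random, giving $v$ the probability $n_v\lambda_v/\Lambda$.

Let $v$ be large and let $x$ be preperiodic. By \eqref{bounded}, $|(x/\kappa)^d-1|_v=|f(x)/c|_v\le\epsilon_v|\kappa|_v^{1-d}$. So there is a unique $s(x)\in\mu_d$ to which $x/\kappa$ is congruent (if $v\nmid d\infty$) or within $o(1)$ (if $v\mid d\infty$). The {\bf itinerary} of $x$ is the sequence $s(x),s(f(x)),\dots$.

If $s(x)\neq s(y)$, then $|x-y|_v\asymp|\kappa|_v$. If $s(x)=s(y)$, then factoring $x^d-y^d$ gives $|f(x)-f(y)|_v\asymp|\kappa|_v^{d-1}|x-y|_v$. Both relations are equalities when $v\nmid d\infty$. Hence, for distinct preperiodic $x,y\in L$, the itineraries have a longest common prefix of some finite length $\ell=\ell_v(x,y)$, and
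\begin{equation}\label{distance}
\log|x-y|_v=(1-(d-1)\ell)\lambda_v+o\bigl((1+\ell)\lambda_v\bigr).
\end{equation}
The error term is zero if $v\nmid d\infty$.

Put $g(x,y)=\sum n_v\log^+|x-y|_v^{-1}$, summed over the places that are not large. Over the same places, $\sum n_v\log^+|x-y|_v=O(\sqrt h)$. The product formula therefore gives, uniformly in $x\neq y$,
\begin{equation}\label{balance}
g(x,y)/\Lambda+(d-1)\,\E_v\,\ell_v(x,y)=1+o(1).
\end{equation}

\begin{lem}\label{equi}
Choose $v$ at random, and choose $x_1,\dots,x_4\in P$ independently and uniformly. The itineraries of the $x_i$ converge jointly in law to four independent sequences of independent uniform symbols.
\end{lem}

\begin{proof}
For a word $w$ of length $j$, let $\pi_{v,w}$ be the proportion of $P$ whose itinerary begins with $w$. Put $V_j=\E_v\sum_w(\pi_{v,w}-d^{-j})^2$. The probability that $x_1\ne x_2$ and $\ell_v(x_1,x_2)\ge j$ is $d^{-j}+V_j-1/N$. Summing over $1\le j\le J$ and using \eqref{balance}, we get $\sum_{j\le J}V_j\le d^{-J}/(d-1)+o(1)$. Since $J$ is arbitrary, each $V_j$ tends to $0$. The lemma follows, as the itineraries are independent once $v$ is given.
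\end{proof}

\subsection{The discriminant}

\begin{lem}\label{disc}
We have $\Delta(L)=o(h)$.
\end{lem}

\begin{proof}
This is trivial in case (a), so let $d=2$. Suppose that $\Delta(L)\gg h$ along a subsequence. Over each ramified prime there is a place whose inertia group moves $(c,a)$. Since $[L:\Q]$ is bounded, there are a fixed $\epsilon>0$, an element $\sigma\in\Gal(L/\Q)$ moving $(c,a)$, and a set $R$ of odd finite places whose inertia groups contain $\sigma$, such that
\[ \sum_{v\in R}n_v\log|\varpi_v|_v^{-1}\ge\epsilon h. \]
Here $\varpi_v$ is a uniformizer. Put $f^\sigma(x)=x^2+\sigma c$. The set $Q=\{(x,\sigma x):x\in P\}$ is a cycle of the map $\Phi=(f,f^\sigma)$ on the plane.

\emph{Step 1: $Q$ lies on a curve of bounded degree.} We use the determinant method, with a basis like that of \cite{Bak}. Fix an even $j\geq2$ so large that $e=2^{j/2-1}$ satisfies $e\epsilon>2j$, and put $k=2^j=4e^2$. For $0\le i<k$ with binary digits $i_t$, let $B_i(X)=\prod_{t<j}f^t(X)^{i_t}$. This polynomial is monic of degree $i$. Consider the determinant $\mathcal D$ of the $k^2$ functions $B_i(x)B_{i'}^\sigma(\sigma x)$ at any $k^2$ points of $P$. By \eqref{bounded}, its entries are bounded at $v$ by $\epsilon_v^{2j}M_v$, where
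\[ M_v=\bigl(\max(1,|c|_v)\max(1,|\sigma c|_v)\bigr)^{j/2},\qquad\sum n_v\log M_v=jh. \]

Let $v\in R$. We claim that our functions are linear combinations, with coefficients at most $M_v$, of a family of $v$-integral functions on $P$, all but at most $k^2/2$ of which are divisible by $\varpi_v^e$.

If $|c|_v\le1$, take the functions $x^\mu(\sigma x-x)^\nu$ with $\mu<2k$. At most $2ke\le k^2/2$ of them have $\nu<e$.

If $|c|_v>1$, divide $P$ into at most $2k$ classes according to the first $j+1$ symbols, and pick $x_0$ in each class. On the disc $|X-x_0|_v\le|\kappa|_v^{1-j}$ we have $|f^t(X)|_v\le|\kappa|_v$ for $t\le j$. Since $|a|_v=|\kappa|_v$, each $B_i$ is a polynomial in $T=a^{j-1}(X-x_0)$ with coefficients at most $|\kappa|_v^j$. On the class of $x_0$, \eqref{distance} gives $|T|_v\le|a|_v^{-1}\le|\varpi_v|_v$. As $\sigma$ preserves $|\cdot|_v$, we may take the functions equal to $T^\mu(\sigma T)^\nu$ on one class and to $0$ elsewhere. At most $2ke^2=k^2/2$ of them have $\mu+\nu<e$. This proves the claim.

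Expanding by multilinearity, we get $|\mathcal D|_v\le M_v^{k^2}|\varpi_v|_v^{ek^2/2}$ for $v\in R$. If $\mathcal D\neq0$, the product formula gives $0\le k^2(j-e\epsilon/2)h+O(1)$, which is false for large $h$. So all these determinants vanish, and $Q$ lies on a curve $C_0$ of degree at most $2k$.

\emph{Step 2: a periodic component.} Suppose that an irreducible component of $C_0$ contains at least $N/2k$ points of $Q$. Its image under $\Phi$ has degree at most $4k$ and contains as many points of $Q$. By B\'ezout's theorem, this image is again a component when $N$ is large. Hence some component $C$ containing at least $N/2k$ points of $Q$ satisfies $\Phi^n(C)=C$ for some $n\geq1$. Both coordinates $x,y$ are nonconstant on $C$.

As in \cite{MS}, the curve $C$ has a polynomial parametrization. To see this, let $\psi$ be the map induced by $\Phi^n$ on the smooth projective model. It has degree $2^n$. The set $\Sigma$ of poles of $x$ or $y$ satisfies $\psi^{-1}(\Sigma)=\Sigma$, so $\psi$ is totally ramified on $\Sigma$. By the Riemann--Hurwitz formula, the genus is $0$ and $\#\Sigma\le2$. If $\#\Sigma=2$, then $\psi$ is unramified elsewhere. In that case $x\circ\psi^l=f^{nl}\circ x$ shows that every $f^{nl}(0)$ is a critical value of $x$ or lies in $x(\Sigma)$. This is impossible, since $0$ is not preperiodic. So $\#\Sigma=1$, and $x=A(t)$, $y=B(t)$ and $\psi(t)$ are polynomials in a coordinate $t$.

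\emph{Step 3: $C$ is a line.} Put $\rho=\deg B/\deg A$. Let $r$ be the order of $\sigma$, and extend $\sigma$ to $\Qbar$. The system
\[ (x_i,x_{i+1})\in\sigma^iC\quad(0\le i<r),\qquad x_r=x_0 \]
has at least $N/2k$ solutions of the form $x_i=\sigma^ix$. By B\'ezout's theorem, its solution set contains a curve. At a point at infinity of that curve, the pole orders satisfy $\ord x_{i+1}=\rho\ord x_i$. Hence $\rho^r=1$, and $A$ and $B$ have the same degree $m$.

Choose $\theta_0\neq0$ with $\deg(B-\theta_0A)<m$, and choose $l$ with $M=2^{nl}\ge2m$. The polynomial
\[ (f^\sigma)^{nl}(B)-\theta_0f^{nl}(A)=(B-\theta_0A)\circ\psi^l \]
has degree at most $(m-1)M\le m(M-2)$. The iterates of $f$ and $f^\sigma$ are even, so $B^M-\theta_0A^M$ also has degree at most $m(M-2)$. But it is the product of $M$ factors $B-\theta A$, at most one of which has degree less than $m$. So one factor vanishes, and $C$ is a line $y=\theta x$.

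The same argument shows that $\Phi(C)$ and $\Phi^2(C)$ are lines through the origin. Since $\Phi(C)$ is the line $y-\sigma c=\theta^2(x-c)$, we get $\sigma c=\theta^2c=\theta^4c$. Thus $\sigma c=c$, and $\Phi(C)$ is the diagonal. The diagonal is invariant and meets the cycle $Q$, so it contains $Q$. Then $\sigma a=a$, contrary to the choice of $\sigma$.
\end{proof}

\begin{rem}\label{twist}
For $d\ge3$ and varying fields, $\sigma$ could multiply both $c$ and $a$ by a nontrivial $(d-1)$th root of unity. We do not know how to deal with the resulting ramification. This is why case (b) is restricted to $d=2$.
\end{rem}

\subsection{Cross-ratios}

\begin{proof}[Proof of Proposition~\ref{periodbound}]
We choose four distinct preperiodic points of $L$ at random. If $d\ge3$, let $(y_1,\dots,y_4)$ be a uniform quadruple of distinct elements of $P$. If $d=2$, let $x\in P$ be uniform and put
\[ (y_1,y_2,y_3,y_4)=\bigl(x,\ f(x),\ -f^2(x),\ f^3(x)\bigr). \]
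By Lemma~\ref{equi}, the four itineraries at a random large place converge in law. For $d\ge3$ the limits are independent. For $d=2$ they are
\[ s_0s_1s_2\cdots,\qquad s_1s_2s_3\cdots,\qquad(-s_2)s_3s_4\cdots,\qquad s_3s_4s_5\cdots, \]
where the $s_i$ are independent uniform signs.

In either limit, two of the sequences share a prefix of length $j$ with probability $d^{-j}$. So $\ell_{ii'}=\ell_v(y_i,y_{i'})$ satisfies $\liminf\E\,\ell_{ii'}\ge1/(d-1)$. By \eqref{balance}, $\E\,g(y_i,y_{i'})=o(\Lambda)$.

The products
\[ A_1=(y_1-y_2)(y_3-y_4),\quad A_2=(y_1-y_4)(y_2-y_3),\quad A_3=(y_1-y_3)(y_2-y_4) \]
satisfy $A_1+A_2=A_3$. Put $u=A_1/A_3$. Of the three sums $\ell_{12}+\ell_{34}$, $\ell_{14}+\ell_{23}$ and $\ell_{13}+\ell_{24}$, the two smallest are equal. Call their value $m_v$, and call the third $m_v+\delta_v$. The product formula gives
\[ h(u)+\log2\ge\sum_vn_v\Bigl(\log\max_i|A_i|_v-\tfrac13\log|A_1A_2A_3|_v\Bigr). \]
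Every term is nonnegative. Keeping only the large places and using \eqref{distance} and \eqref{balance}, we find
\[ h(u)\ge\tfrac{d-1}3\,\Lambda\,\E_v\delta_v-o(\Lambda). \]

A large place $v\nmid d\infty$ contributes to $\rad_L(u)$ only if $\delta_v>0$. It then contributes at most $n_v\lambda_v$, because $|\kappa|_v=|a|_v$ lies in the value group of $L$. Hence
\[ \rad_L(u)\le\Lambda\,{\Pr}_v(\delta_v>0)+\sum_{i<i'}g(y_i,y_{i'})+O(1). \]

Apply (ABC) and Lemma~\ref{disc}, average over the $y_i$, and divide by $\Lambda$. The function $\delta$ is locally constant on quadruples of distinct sequences, and these have full measure in the limit. By Fatou's lemma, and since $\eta$ is arbitrary, the limiting sequences satisfy
\begin{equation}\label{final}
\tfrac{d-1}3\,\E\,\delta\le\Pr(\delta>0).
\end{equation}
We show that this is false.

Let $d\ge3$. Let $t$ be the first length at which no three of the sequences have the same prefix. At that length, $\nu\in\{0,1,2\}$ pairs still agree. The number $\delta$ counts the lengths from $t$ onward at which these pairs agree, summed over the pairs. Each pair contributes $d/(d-1)$ on average, and $\delta>0$ exactly when $\nu>0$. Since $\nu=2$ has positive probability,
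\[ \tfrac{d-1}3\,\E\,\delta=\tfrac d3\,\E\,\nu>\Pr(\delta>0). \]

Let $d=2$. Write $\ell_I$ for the length of the common prefix of the sequences indexed by $I$. Counting one length at a time gives
\[ m=\sum_{\#I=3}\ell_I-2\ell_{1234},\qquad\delta=\sum_{\#I=2}\ell_I-3m. \]
The probabilities $\Pr(\ell_I\ge j)$ are read off from the four sequences:
\[
\begin{array}{c|ccc|c}
I&j=1&j=2&j\ge3&\E\,\ell_I\\ \hline
123&1/4&0&0&1/4\\
234&1/4&0&0&1/4\\
134&1/4&1/16&0&5/16\\
124&1/4&1/16&2^{-j-2}&3/8\\
1234&1/8&0&0&1/8
\end{array}
\]
Thus $\E\,m=15/16$ and $\E\,\delta=6-45/16=51/16$. The left side of \eqref{final} is $17/16>1$, a contradiction.
\end{proof}

\section{Proof of Main Theorems}\label{main}

For an admissible pair $(c,\beta)$, let $\beta'$ be the last nonperiodic point in the orbit of $\beta$, and let $K'=\Q(c,\beta',\mu_d)$. By \eqref{bounded} and Northcott's theorem, each $c$ belongs to only finitely many admissible pairs of degree at most $D$. So it always suffices to exclude finitely many values of $c$.

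\begin{proof}[Proof of Theorem~\ref{uncond}]
(a) The group $W$ is transitive on each level, so a subgroup of finite index has boundedly many orbits there. Conversely, an eventually stable pair has no split vertex beyond some level $j$, and Proposition~\ref{maximal} applies.

(b) Among the first $s+2$ primes, there are two that do not divide the denominator of $c$. If $f$ has good reduction at primes $\fp,\fq$ of different residue characteristics, then every rational cycle has length at most $(\mathrm N\fp^2-1)(\mathrm N\fq^2-1)$ \cite[Corollary~2.26]{Sil}. So the period is bounded in terms of $D$ and $s$.

Put $j=36D$, take $n_2$ from Proposition~\ref{runge}, and apply Proposition~\ref{special} to $(c,\beta')$ with $n=j+n_2$. For all but finitely many $c$, no vertex of level at least $j$ in the tree of $\beta'$ is split over $K'$. Each level of that tree then has at most $d^{36D}$ orbits over $K'$, and at most $Dd^{36D}$ over $K'(\beta)$. This bounds the number of factors of $f^n(x)-\beta$. The index is finite by (a).
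\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Proposition~\ref{periodbound} reduces cases (a) and (b) to case (c). Put $j=36D$, and take $n_0=n_0(d,D,j)$ from Proposition~\ref{divisor}. Apply Proposition~\ref{special} with $n=j+n_0$, and then Proposition~\ref{maximal}. For all $c$ outside a finite set, we obtain $I_{K'}(c,\beta')\le\#[C_d]^{j+n_0}$. Lemma~\ref{index} now gives
\[ I_K(c,\beta)\le I_{K(\mu_d)}(c,\beta')\le D\cdot\#[C_d]^{j+n_0}. \]

Finitely many pairs remain. Let $\cE$ consist of those that are not eventually stable. Each of the others has finite index by Theorem~\ref{uncond}(a), and by Lemma~\ref{index}(ii) this index is bounded over fields of degree at most $D$. We enlarge $B$ to cover them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{HTcor}]
Let $\fp$ be a prime over $p$ at which $c$ is integral. Periodic points are $\fp$-integral, and $f$ strictly decreases the distance between distinct congruent $\fp$-integers. So a cycle in $K$ injects into the residue field, and the period is at most $p^{[K:\Q]}$. Jones and Levy \cite[Theorem~1.3]{JL} proved that, under our hypotheses on $d$ and $c$, every nonperiodic base point is eventually stable. Hence our pair does not lie in $\cE$, and Theorem~\ref{uniform}(c) applies.
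\end{proof}

\end{document}
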